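\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rot}{\mathcal{R}}

\begin{document}

\title{A short proof that invariant gauge momenta are Casimir functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Naranjo and Montaldi proved that the almost Poisson bracket of a symmetric nonholonomic system can be modified by a 3-form so that its invariant gauge momenta are Casimir functions after reduction. We give a short coordinate-free proof of their theorem under its original hypotheses. The momenta are treated one at a time, and each step adds a single wedge product to the 3-form. We also show that the extension hypothesis they impose for non-free actions cannot be removed.
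\end{abstract}

\maketitle

\section{Introduction}

The equations of a nonholonomic system are generated by its energy through a bracket that fails the Jacobi identity \cite{vdSM}. When the system has symmetry, the reduced equations may nevertheless be Hamiltonian, possibly after a change of time. The Chaplygin sphere and the rolling solids of revolution are well known examples \cite{BM01,BM02}.

In these examples the Casimir functions of the reduced bracket are \emph{gauge momenta} \cite{BGM,FGS}: first integrals that are linear in the velocities and whose generators are tangent both to the constraints and to the group orbits. Garc\'ia-Naranjo and Montaldi \cite{GM} showed that this is a general phenomenon. Given $\ell$ independent invariant gauge momenta, there is an invariant 3-form $\Lambda$ that modifies the bracket, without changing the dynamics, so that all of them are Casimirs after reduction (Lemma~5.4 and Theorem~5.6 of \cite{GM}). The form is constructed where the action is free, and is assumed to extend smoothly to any remaining points.

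\subsection*{Contributions}
We give a short proof of this result, including the existence of $\Lambda$ (Theorem~\ref{T:main}). The idea is to induct on the number of momenta, working at each stage with the bracket that has already been corrected. The failure of the next momentum to be a Casimir is measured by a bilinear form $\omega$. This form is skew because the momentum is conserved, and it vanishes on the earlier generators because the earlier momenta are Casimirs. Adding $\theta\wedge\omega$ to $\Lambda$, for a suitable 1-form $\theta$, therefore produces one more Casimir and keeps the others. Each step is explicit and global, so nothing has to be glued.

Remark~5.7 of \cite{GM} leaves open whether, for a non-free action, some choice of $\Lambda$ always extends smoothly. Proposition~\ref{P:counter} shows that the answer is no.

\subsection*{Previous work}
Modified nonholonomic brackets were used by Garc\'ia-Naranjo \cite{GN10}, and were identified in \cite{BGN} as gauge transformations in the sense of \v{S}evera and Weinstein \cite{SW}. Their description by 3-forms, the statement of Theorem~\ref{T:main} and formula \eqref{E:GM} are all due to Garc\'ia-Naranjo and Montaldi. The proof in \cite{GM} characterises linear integrals by infinitesimal isometries, and deduces a skew-symmetry of the structure functions in frames adapted to the momenta. It then defines $\Lambda$ in each such frame, computes the effect of a change of frame, and glues the local forms by a \v{C}ech argument with an invariant partition of unity. The Casimir property is checked in coordinates.

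Balseiro and Yapu \cite{BY} gave an independent, coordinate-free construction, which is used further in \cite{BGTZ}. It involves a vertical complement of the constraints, a principal connection, and the curvatures of both. They obtain more, namely that the reduced bracket is twisted Poisson, but under two further hypotheses. The constraints and the orbits must together span the tangent bundle, and the generators of the gauge momenta must span their intersection. Neither is assumed in \cite{GM} or here.

We borrow from \cite{GLMM,LMM} the view of the reduced bracket as a linear almost Poisson structure on a vector bundle. The passage from $\omega$ to $\theta\wedge\omega$ is the usual contracting homotopy of the Koszul complex.

\subsection*{Outline}
Sections~\ref{S:Prelim}--\ref{S:Red} give the definitions. The proof is in Section~\ref{S:Casimirs}. It uses no result of \cite{GM}, and relies only on the bracket form \eqref{E:motion} of the equations of motion and on the quotient of a vector bundle by a free and proper action. Section~\ref{S:Chap} illustrates the construction on the Chaplygin sphere, and Section~\ref{S:Counter} contains the counterexample.

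\section{Preliminaries}
\label{S:Prelim}

A nonholonomic system on a manifold $Q$ is given by a Lagrangian $L=\frac12\langle\dot q,\dot q\rangle-V(q)$, where $\langle\cdot,\cdot\rangle$ is a Riemannian metric, and a subbundle $D\subset TQ$ of rank $r$. We use the metric to identify the phase space $D^*$ with $D$. The energy is then $H(v)=\frac12\langle v,v\rangle+V(q)$ for $v\in D_q$.

Functions $f,g$ on $Q$ are also regarded as functions on $D$, and a section $X$ of $D$ \emph{generates} the linear function $p_X(v)=\langle X,v\rangle$. An \emph{almost Poisson bracket} is a skew-symmetric bracket that is a derivation in each argument. The \emph{nonholonomic bracket} is the one determined by
\begin{equation}
\label{E:nh}
\{f,g\}_{nh}=0,\qquad \{f,p_X\}_{nh}=X[f],\qquad \{p_X,p_Y\}_{nh}(v)=-\langle[X,Y],v\rangle .
\end{equation}
The Lagrange--d'Alembert equations of motion are equivalent to
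\begin{equation}
\label{E:motion}
\dot F=\{F,H\}_{nh}\qquad\text{for all } F\in C^\infty(D);
\end{equation}
see \cite{vdSM,GLMM,LMM}.

For $F\in C^\infty(D)$ and $v\in D_q$, we write $F'(v)\in D_q$ for the gradient at $v$ of the restriction of $F$ to the Euclidean space $D_q$. Thus
\[
f'=0,\qquad p_X'=X,\qquad H'(v)=v.
\]

\section{Brackets modified by a 3-form}
\label{S:Gauge}

By a \emph{$k$-form} we mean a smooth section of $\wedge^kD^*$. Once a complement $W$ of $D$ is chosen, this is the same as a $k$-form on $Q$ that annihilates $W$.

\begin{definition}
The \emph{gauge transformation} of the nonholonomic bracket by a 3-form $\Lambda$ is
\begin{equation}
\label{E:def}
\{F,K\}_\Lambda(v)=\{F,K\}_{nh}(v)+\Lambda\bigl(F'(v),K'(v),v\bigr).
\end{equation}
\end{definition}

This is an almost Poisson bracket, since $F\mapsto F'$ obeys the Leibniz rule. The added term vanishes when $K=H$, because $H'(v)=v$. So for every $\Lambda$ the new bracket describes the same dynamics:
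\begin{equation}
\label{E:dyn}
\dot F=\{F,H\}_\Lambda .
\end{equation}

\begin{remark}
We check that \eqref{E:def} is the bracket of the bivector $\Pi^\Lambda_{nh}$ in \cite{GM}. This is needed only to compare statements. Put $X_F=\Pi_{nh}^\sharp(dF)=\{\cdot,F\}_{nh}$. By \eqref{E:nh}, this vector field projects to $F'$ under $\tau:D\to Q$. Let $\Xi$ be the differential 2-form on the manifold $D$ given by $\Xi_v=\Lambda(v,T\tau\,\cdot,T\tau\,\cdot)$, and put $\Xi^\flat(w)=\Xi(\cdot,w)$. The values of $\Xi^\flat$ are combinations of differentials $df$ with $f\in C^\infty(Q)$, and $\Xi^\flat(X_f)=0$ since $f'=0$. Hence $\Xi^\flat\Pi_{nh}^\sharp\Xi^\flat=0$, and the definition in \cite{GM} becomes
\[
(\Pi_{nh}^\Lambda)^\sharp:=(\mathrm{Id}+\Pi_{nh}^\sharp\Xi^\flat)^{-1}\Pi_{nh}^\sharp
=\Pi_{nh}^\sharp(\mathrm{Id}-\Xi^\flat\Pi_{nh}^\sharp).
\]
Its bracket is $\{F,K\}_{nh}+\Xi(X_F,X_K)$, which is \eqref{E:def}. The last factor above is invertible, so the characteristic distribution is also unchanged.
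\end{remark}

\section{Symmetry, reduction and gauge momenta}
\label{S:Red}

Let a Lie group $G$ act properly on $Q$, preserving the metric, $V$ and $D$. As in \cite{GM}, assume that the set $Q_f$ of points with trivial isotropy is open and dense.

If $\Lambda$ is invariant then so is $\{\cdot,\cdot\}_\Lambda$, since \eqref{E:nh} and \eqref{E:def} involve only invariant data. The bracket therefore restricts to the invariant smooth functions on $D$, which are by definition the smooth functions on $D/G$. This restriction is the \emph{reduced bracket}. An invariant function $C$ is a \emph{Casimir} of it if $\{F,C\}_\Lambda=0$ for every invariant $F$.

On $Q_f$ the action is free and proper, so
\[
E=(D|_{Q_f})/G\longrightarrow Q_f/G
\]
is a Euclidean vector bundle with the same fibres as $D$ (see e.g.\ \cite[Section~3.1]{Mac}). Its functions, sections and tensors are the invariant functions, sections and tensors of $D|_{Q_f}$. In particular, every vector of $D|_{Q_f}$ is a value of an invariant section over $Q_f$.

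\begin{definition}
An \emph{invariant gauge momentum} is a first integral $p_Z$ whose generator $Z$ is an invariant section of $D$ tangent to the group orbits.
\end{definition}

\section{Invariant gauge momenta become Casimirs one at a time}
\label{S:Casimirs}

\subsection{The obstruction is a bilinear form}

\begin{lemma}
\label{L:omega}
Let $\Lambda$ be an invariant 3-form on $Q_f$, and let $Z$ be an invariant section of $D$ tangent to the orbits. There is a smooth bilinear form $\omega$ on the fibres of $E$ such that
\begin{equation}
\label{E:key}
\{F,p_Z\}_\Lambda(v)=\omega\bigl(F'(v),v\bigr)
\end{equation}
for every smooth function $F$ on (an open subset of) $E$.
\end{lemma}

\begin{proof}
The derivation $\{\cdot,p_Z\}_\Lambda$ is a vector field on $E$. It is tangent to the fibres, because $\{f,p_Z\}_\Lambda=Z[f]=0$ for every invariant function $f$ on $Q_f$. Its value at $v$ is therefore a vector $A(v)$ in the fibre containing $v$, and $\{F,p_Z\}_\Lambda(v)=\langle F'(v),A(v)\rangle$. Taking $F=p_X$, with $X$ invariant, gives
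\begin{equation}
\label{E:omega}
\langle X,A(v)\rangle=\langle[Z,X],v\rangle-\Lambda(Z,X,v).
\end{equation}
So $A$ is linear on each fibre, and we put $\omega(u,v)=\langle u,A(v)\rangle$.
\end{proof}

\subsection{The theorem of Garc\'ia-Naranjo and Montaldi}

\begin{theorem}
\label{T:main}
Let $p_1,\dots,p_\ell$ be invariant gauge momenta whose generators $Z_1,\dots,Z_\ell$ are linearly independent at each point of $Q_f$.
\begin{enumerate}
\item There is an invariant 3-form $\Lambda$ on $Q_f$ for which $p_1,\dots,p_\ell$ are Casimirs of the reduced bracket on $E$.
\item An invariant 3-form $\Lambda$ on $Q_f$ has this property if and only if
\begin{equation}
\label{E:GM}
\Lambda(Z_b,X,Y)=\langle[Z_b,X],Y\rangle,\qquad b=1,\dots,\ell,
\end{equation}
for all invariant local sections $X,Y$ of $D|_{Q_f}$. It is enough to check this on one invariant frame near each orbit.
\item Suppose that such a form extends smoothly to $Q$, which is no condition if the action is free. Then $\{\cdot,\cdot\}_\Lambda$ is an invariant bracket on $D$ that describes the dynamics, and $p_1,\dots,p_\ell$ are Casimirs of the reduced bracket on $D/G$.
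\end{enumerate}
\end{theorem}

Parts (i) and (ii) together give Lemma~5.4 of \cite{GM}, and parts (ii) and (iii) give Theorem~5.6.

\begin{proof}
(i) We start from $\Lambda=0$ and argue by induction. Suppose that $p_1,\dots,p_{k-1}$ are Casimirs for an invariant 3-form $\Lambda$, and let $\omega$ be the form that Lemma~\ref{L:omega} assigns to $\Lambda$ and $Z_k$. Taking $F=H$ and $F=p_b$ in \eqref{E:key} gives
\[
\omega(v,v)=\{H,p_k\}_\Lambda(v)=0,\qquad
\omega(Z_b,v)=\{p_b,p_k\}_\Lambda(v)=0\quad(b\le k).
\]
The first bracket vanishes by \eqref{E:dyn}, since $p_k$ is conserved. The second vanishes by the induction hypothesis if $b<k$, and by skew-symmetry if $b=k$. Thus $\omega$ is an invariant 2-form with $Z_1,\dots,Z_k$ in its kernel.

Let $N$ be the component of $Z_k$ orthogonal to $Z_1,\dots,Z_{k-1}$. By linear independence it is smooth and nowhere zero on $Q_f$. The invariant 1-form $\theta=\langle N,\cdot\rangle/\langle N,N\rangle$ satisfies $\theta(Z_k)=1$, and $\theta(Z_b)=0$ for $b<k$.

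For $b\le k$ we have $(\theta\wedge\omega)(u,Z_b,v)=-\theta(Z_b)\,\omega(u,v)$, because $Z_b$ is in the kernel of $\omega$. So \eqref{E:def} and \eqref{E:key} give, for every invariant $F$,
\[
\{F,p_b\}_{\Lambda+\theta\wedge\omega}=\{F,p_b\}_\Lambda-\theta(Z_b)\,\{F,p_k\}_\Lambda .
\]
For $b<k$ both terms on the right vanish, and for $b=k$ they cancel. Hence $p_1,\dots,p_k$ are Casimirs for the invariant 3-form $\Lambda+\theta\wedge\omega$, which completes the induction.

(ii) By \eqref{E:key}, $p_b$ is a Casimir exactly when the bilinear form $\omega$ assigned to $\Lambda$ and $Z_b$ is zero, and this can be tested on any frame. By \eqref{E:omega}, $\omega(X,Y)$ is the difference of the two sides of \eqref{E:GM}.

(iii) The extension is invariant because $Q_f$ is dense. So the bracket is invariant, and it describes the dynamics by \eqref{E:dyn}. For an invariant $F\in C^\infty(D)$, the continuous function $\{F,p_b\}_\Lambda$ vanishes over $Q_f$, and hence everywhere.
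\end{proof}

\subsection{Further observations}

\subsubsection{An explicit formula}
Let $\omega_k$ be the form assigned by Lemma~\ref{L:omega} to the zero 3-form and $Z_k$, so that $\omega_k(X,Y)=\langle[Z_k,X],Y\rangle$ on invariant sections. Let $\theta_k$ be the 1-form used at step $k$. By \eqref{E:omega}, the proof produces $\Lambda=\Lambda_\ell$, where
\begin{equation}
\label{E:rec}
\Lambda_0=0,\qquad \Lambda_k=\Lambda_{k-1}+\theta_k\wedge\bigl(\omega_k-\iota_{Z_k}\Lambda_{k-1}\bigr).
\end{equation}

\subsubsection{Uniqueness}
By \eqref{E:GM}, two admissible forms differ by a 3-form with every $Z_b$ in its kernel, that is, by a 3-form on a quotient bundle of rank $r-\ell$. This recovers the observation of \cite{GM} that $\Lambda$ is unique when $r-\ell<3$.

\section{The Chaplygin sphere}
\label{S:Chap}

Consider a ball of mass $m$ and radius $R$ rolling on a plane with unit normal $e$. Its centre of mass is at its centre, and its inertia tensor $\mathbb I$ is arbitrary. A configuration is a pair $(\Rot,x)\in SO(3)\times\R^2$. In terms of the body angular velocity $\Omega$, the Lagrangian and the constraint are
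\[
L=\tfrac12\,\mathbb I\Omega\cdot\Omega+\tfrac12 m|\dot x|^2,\qquad \dot x=R\,(\Rot\Omega)\times e .
\]
The group $SE(2)$ acts freely and properly. For $\xi\in\R^3$, let $X_\xi$ be the invariant section of $D$ with $\Omega=\xi$. Let $\lambda$ be the invariant 3-form defined by $\lambda(X_\xi,X_\eta,X_\zeta)=\det(\xi,\eta,\zeta)$.

Let $Z$ be the unit spin about the vertical, which has $\Omega=\Rot^Te$ and $\dot x=0$. It is invariant and tangent to the orbits. Right- and left-invariant vector fields on $SO(3)$ commute, so $[Z,X_\xi]$ is the pure translation $R\,(e\times\Rot\xi)\times e$. Therefore
\[
\langle[Z,X_\xi],X_\eta\rangle
=mR^2\bigl((e\times\Rot\xi)\times e\bigr)\cdot\bigl(\Rot\eta\times e\bigr)
=mR^2\det(\Rot^Te,\xi,\eta),
\]
that is, $\omega_1=mR^2\iota_Z\lambda$. This form is skew, so $p_Z$ is conserved, by \eqref{E:key} with $F=H$. Since $D$ has rank 3 we have $\theta_1\wedge\lambda=0$, and \eqref{E:rec} gives
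\[
\Lambda=mR^2\,\theta_1\wedge\iota_Z\lambda=mR^2\lambda .
\]
This is the multiple of the Cartan 3-form found in \cite{GN10,GM}.

\section{A non-free action for which no extension exists}
\label{S:Counter}

We take the product of a harmonic oscillator on the quaternions $\mathbb H$ with the nonholonomic particle. Thus $Q=\mathbb H\times\R^3$, with coordinates $(a,x,y,z)$, and the Lagrangian and the constraint are
\[
L=\tfrac12\bigl(|\dot a|^2+\dot x^2+\dot y^2+\dot z^2\bigr)-\tfrac12|a|^2,\qquad \dot z=y\dot x .
\]
The group of unit quaternions acts by left multiplication on $a$, and $Q_f=\{a\neq0\}$.

The vector fields $Z=a\mathbf i$ and $X=a\mathbf j$ are invariant sections of $D$, and $[Z,X]=2a\mathbf k$. The field $Z$ is tangent to the orbits and is nowhere zero on $Q_f$. Since $\ddot a=-a$, the function $p_Z=\langle a\mathbf i,\dot a\rangle$ is conserved. So Theorem~\ref{T:main} applies with $\ell=1$. Here \eqref{E:GM} forces
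\[
\Lambda(a\mathbf i,a\mathbf j,a\mathbf k)=2|a|^2,
\]
whereas the left side would be $O(|a|^3)$ if $\Lambda$ were bounded near $a=0$. Hence no admissible 3-form extends to $Q$. The next result shows that no other modification of the bracket works either.

\begin{proposition}
\label{P:counter}
For this system, let $\Pi$ be any continuous bivector field on $D$ such that $\dot F=\Pi(dF,dH)$ for all $F\in C^\infty(D)$. Then $\Pi(dp_Z,dp_X)$ is not identically zero. Since $p_X$ is invariant, $p_Z$ cannot be a Casimir after reduction.
\end{proposition}

\begin{proof}
Fix a state of rest of the particle, and let $w=(a,\dot a)\in\R^8$ vary. At these points of $D$ we have $dH=\sum_jw^j\,dw^j$. Let $M(w)$ be the matrix with entries $(\Pi-\Pi_{nh})(dw^i,dw^j)$. Both bivectors describe the dynamics, so $M(w)w=0$. Replacing $w$ by $tw$, dividing by $t$ and letting $t\to0$ shows that $M(0)=0$.

The functions $p_Z$ and $p_X$ are quadratic forms in $w$. At $w=t(1,\mathbf k)$ we therefore have
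\[
\Pi(dp_Z,dp_X)=\{p_Z,p_X\}_{nh}+o(t^2)=-2\langle a\mathbf k,\dot a\rangle+o(t^2)=-2t^2+o(t^2),
\]
which is non-zero for small $t\ne0$.
\end{proof}

\end{document}
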